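# The Law of Motion of Dark Solitons on Stationary Nonlinear Schrödinger Waves

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lou, Cheng, Chen and Tang placed a soliton on a cnoidal wave of the nonlinear Schrödinger (NLS) equation and observed that the wave can accelerate or decelerate it. We find the law behind this effect for dark solitons on every smooth bounded stationary ergodic wave, whether finite-gap, periodic with infinitely many gaps, almost periodic or random. A soliton with spectral parameter $\lambda$ has a mean velocity $v(\lambda)$, and $v(\lambda)-v(\mu)\ge\lambda-\mu$ for $\lambda>\mu$, with equality only on plane waves. For two solitons this is the only restriction: every pair of velocities satisfying it occurs on a plane or cnoidal wave. On each spectral gap, $v(\lambda)-\lambda$ is a Pick function, and an exact drag formula decides between acceleration and deceleration. It follows that any number of solitons collide elastically on any such wave. On a periodic wave other than a plane wave, the soliton velocities determine the whole spectrum.

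## 1 Introduction

The defocusing NLS equation
$$iq_t+\tfrac12q_{xx}-|q|^2q=0 \tag{1}$$
describes light in normally dispersive fibers and repulsive Bose–Einstein condensates. Its dark solitons always ride on a background. If the background is a plane wave, the Lax operator has one spectral gap $(a,b)$. Each $\lambda\in(a,b)$ labels a soliton, whose velocity is
$$v_0(\lambda)=\lambda+\tfrac12(a+b). \tag{2}$$

Lou, Cheng, Chen and Tang [1] gave a transformation that adds a soliton to another NLS wave, and worked out the cnoidal case. Their plots show an elastic interaction whose accumulated phase shifts change the speed of the soliton. All their examples solve (1), with $q$ the conjugate of their $p$.

Dark solitons on elliptic backgrounds were also constructed by Shin [2]. Multi-soliton formulas, velocities and collisions were studied by Takahashi [3], Ling and Sun [4], and recently Shi and Feng [5]. Takahashi noted from a plot that the velocity is monotone in $\lambda$. The ordering of velocities is known on elliptic KdV backgrounds [6] and on finite-gap Toda and KdV backgrounds [7, 8]. These works rely on a Riemann surface of finite genus. In soliton gases, velocities are described by a kinetic equation [9], which Aggarwal [10] justified for the thermal Toda lattice. Their monotonicity has been derived from that equation under a sign condition on the scattering shift [11].

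The applications proposed in [1] raise quantitative questions. In which direction does a given wave change the speed of a soliton? Can a wave bring two solitons to a common speed, or give them prescribed speeds, as a routing switch would require? We answer these questions without a Riemann surface or a kinetic hypothesis. To our knowledge, the sharp inequality, the Pick representation and the description of all attainable pairs of velocities are new even for cnoidal waves.

Section 2 introduces stationary waves and their Floquet exponents. In Section 3 a soliton is added and its velocity is identified. Section 4 proves the main theorem, and Section 5 the drag formula. Section 6 treats collisions, cnoidal waves, the control of velocities and the inverse problem. We conclude in Section 7.

## 2 Stationary waves and their Floquet exponents

A *stationary wave* is a set $\Omega$ of smooth solutions of (1) on $\mathbb R^2$, together with a probability measure. The set is invariant under translations in $(x,t)$ and compact for locally uniform convergence of all derivatives. The measure is invariant and ergodic, and its support is $\Omega$. We write $\langle\cdot\rangle$ for the average, $M=\sup|q|$ and $n=\langle|q|^2\rangle$.

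Examples are the closures of the orbits of plane waves, cnoidal waves and finite-gap solutions. Every smooth $x$-periodic solution also gives an example, since it is almost periodic in time [12]. Ergodic random waves with uniformly bounded derivatives are included as well.

A continuous function on $\Omega$ becomes a function of $(x,t)$ by translating $q$. We call it a *field* if its $(x,t)$-derivatives are also continuous on $\Omega$. The derivatives of a field have average zero.

We call $q$ *generic* if, for every continuous $f$ on $\Omega$ and every rectangle $\mathcal R$, the mean of $f$ over $L\mathcal R$ tends to $\langle f\rangle$ as $L\to\infty$. Almost every $q$ is generic, by the ergodic theorem. On an almost periodic wave every $q$ is generic.

The second part of the next lemma is a form of the div–curl lemma [13], known in physics as $T\bar T$ factorization [14].

**Averaging lemma.** *Let $\alpha=f\,dx+g\,dt$ and $\beta=\tilde f\,dx+\tilde g\,dt$ be closed forms whose coefficients are fields. For generic $q$, a primitive of $\alpha$ equals $\langle f\rangle x+\langle g\rangle t+o(|x|+|t|)$. Moreover,*
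$$\langle f\tilde g-g\tilde f\rangle=\langle f\rangle\langle\tilde g\rangle-\langle g\rangle\langle\tilde f\rangle . \tag{3}$$

*Proof.* Let $dF=\alpha-\langle\alpha\rangle$ and $F(0,0)=0$. The functions $F(Lx,Lt)/L$ are uniformly Lipschitz and their gradients tend weakly to zero. Hence they tend to zero locally uniformly. On the square $[-L,L]^2$, Stokes' theorem then gives $\iint dF\wedge\beta=\oint F\beta=o(L^2)$. Dividing by the area proves (3). ∎

Equation (1) is the compatibility condition of
$$\psi_x=(iz\sigma_3+Q)\psi,\qquad \psi_t=(-iz^2\sigma_3-zQ+V_0)\psi, \tag{4}$$
where $z=\xi+iy$, $\sigma_3=\operatorname{diag}(1,-1)$ and
$$Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad V_0=\frac i2\begin{pmatrix}-|q|^2&q_x\\ -\bar q_x&|q|^2\end{pmatrix}.$$
Let $\Sigma\subset\mathbb R$ be the closure of the union of the spectra of the self-adjoint operators $-i\sigma_3(\partial_x-Q)$, $q\in\Omega$. The components of $\mathbb R\setminus\Sigma$ are the *gaps*. They are bounded intervals, since $Q$ is bounded.

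We use the standard theory of these operators [15, 16]. For $z\notin\Sigma$, the $x$-equation has solutions $\psi$ and $\psi^-$ that decay exponentially at $+\infty$ and $-\infty$, respectively. The decay is uniform on $\Omega$ and locally uniform in $z$. The two lines they span are distinct, depend continuously on $(q,z)$, and depend analytically on $z$. The $t$-equation has bounded coefficients and therefore preserves these lines. So we take $\psi$ and $\psi^-$ to solve both equations in (4).

From now on $y>0$, or $z$ lies in a gap. For $\Delta=|\psi_1|^2-|\psi_2|^2$, equations (4) give
$$\Delta_x=-2y\big(|\psi_1|^2+|\psi_2|^2\big),\qquad \Delta_t=4y\Big[\xi\big(|\psi_1|^2+|\psi_2|^2\big)+\operatorname{Im}(q\bar\psi_1\psi_2)\Big]. \tag{5}$$
Put
$$s=\psi_2/\psi_1,\qquad r=|s|,\qquad qs=A+iB .$$
By (5), $r<1$ for $y>0$ and $r=1$ in the gaps. In the same way, $|\psi_1^-|<|\psi_2^-|$ for $y>0$. The field $s$ is analytic in $z$, also across the gaps, and it satisfies
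$$s_x=\bar q-2izs-qs^2,\qquad (r^2)_x=2A(1-r^2)+4yr^2 . \tag{6}$$

The Floquet exponents are defined by $\langle d\log\psi_1\rangle=i(k\,dx-\omega\,dt)$. Explicitly,
$$k(z)=z-i\langle qs\rangle,\qquad \omega(z)=zk(z)+\tfrac n2-\tfrac12\langle q_xs\rangle . \tag{7}$$
In particular, $k-z$ and $\omega-zk$ are bounded analytic functions in the upper half-plane.

At a maximum of $r$ on $\Omega$, (6) gives $r\le M/(2y)$. The identity $\langle(qs)_x\rangle=0$ then gives $2iz\langle qs\rangle=n+O(1/y)$. Hence, for $z=iy$ and $y\to\infty$,
$$k=z-\frac n{2z}+O(y^{-2}),\qquad \omega=z^2+O(y^{-1}). \tag{8}$$

Finally, define
$$\Phi=\frac12\int_x^\infty\big(|\psi_1|^2+|\psi_2|^2\big)dx',\qquad w=-\tfrac12\log\Phi,\qquad \rho=w_x>0 .$$
Since $\Delta=4y\Phi$, equations (5) show for $y>0$ that
$$dw=\rho\,dx-j\,dt,\qquad \rho=y\,\frac{1+r^2}{1-r^2},\qquad j=2\rho\Big(\xi+\frac B{1+r^2}\Big). \tag{9}$$
By the uniform decay of $\psi$, the fields $\rho$ and $j$ extend continuously to the gaps. The first and third formulas in (9) remain valid there.

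The function $w+\log|\psi_1|=\frac12\log\frac{4\rho}{1+r^2}$ is a field. Therefore $\langle\rho\rangle=\operatorname{Im}k$ and $\langle j\rangle=\operatorname{Im}\omega$. We set
$$\gamma=\operatorname{Im}k=\langle\rho\rangle,\qquad v=\frac{\operatorname{Im}\omega}{\operatorname{Im}k}=\frac{\langle j\rangle}{\langle\rho\rangle}. \tag{10}$$
By (9), $\gamma\ge y$ and $|v-2\xi|\le M$.

## 3 Solitons on a stationary wave

Let $\lambda$ lie in a gap. Since $r=1$, we may normalize $\psi=(\chi,\bar\chi)^T$, so that $\Phi=\int_x^\infty|\chi|^2dx'$. The Bäcklund transformation of [1] gives a new solution of (1),
$$q[\lambda]=q+\frac{\chi^2}{1+\Phi}=q+w_x\,\bar s\,(1-\tanh w). \tag{11}$$
Thus $w$ plays the role of the straightened phase of [1]. Since $w_x$ lies between two positive constants, the equation $w(X(t),t)=0$ defines a unique center $X(t)$. The remaining real factor in $\chi$ fixes $X(0)$.

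**Motion theorem.** *The solution (11) is smooth and bounded. It approaches $q$ to the right of $X(t)$, and $q+2\rho\bar s$ to the left, exponentially in $|x-X(t)|$ and uniformly in $t$. For generic $q$,*
$$X(t)/t\to v(\lambda)\qquad(t\to\pm\infty).$$

*Proof.* The first assertions follow from (11) and the bounds on $w_x$. By (9), $X'=2\lambda+B$ is bounded. The averaging lemma gives $w=\gamma(\lambda)\,(x-v(\lambda)t)+o(|x|+|t|)$. Now put $x=X(t)$. ∎

For finite-gap waves, the ratio (10) is the known velocity formula [3, 6, 7].

We also need the real parts of $k$ and $\omega$ on a gap $I$. They are the averages of $\partial_x\arg\chi$ and $-\partial_t\arg\chi$. For $\lambda,\mu\in I$ we have $s(\lambda)/s(\mu)=e^{i\vartheta}$, where $\vartheta$ is the field obtained by integrating $\partial_\lambda\arg s$. Since $s=\bar\chi/\chi$, both real parts are constant on $I$. We call them $k_I$ and $\omega_I$.

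Fix $\mu\in I$ and put
$$u=\partial_x\arg\chi(\mu)=\mu+B .$$
Then $s_x=-2ius$, so $\operatorname{Re}\langle q_xs\rangle=-\operatorname{Re}\langle qs_x\rangle=-2\langle uB\rangle$. From (7) we obtain
$$k_I=\langle u\rangle,\qquad \omega_I=\tfrac n2+\langle u^2\rangle,\qquad \gamma(\mu)=-\langle A\rangle . \tag{12}$$

## 4 The law of motion

Let $\Gamma$ be the set of real $\zeta$ at which $\gamma(\zeta+iy)$ and $v(\zeta+iy)$ have limits as $y\downarrow0$, the first limit being positive. The limits are denoted by $\gamma(\zeta)$ and $v(\zeta)$. The set $\Gamma$ contains all gaps. By (7) and Fatou's theorem, it also contains almost every point at which the boundary value of $\gamma$ is positive.

**Velocity theorem.** *The following hold for every stationary wave.*

*(i) $\partial_\xi v(\xi+iy)\ge1$ for $y>0$. Consequently,*
$$v(\lambda)-v(\mu)\ge\lambda-\mu\qquad\text{for all }\mu<\lambda\text{ in }\Gamma . \tag{13}$$

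*(ii) For each gap $I$ there is a finite positive measure $\nu$ on $\mathbb R\setminus I$ such that, for $\lambda\in I$,*
$$v(\lambda)=\lambda+k_I+\int\frac{d\nu(\zeta)}{\zeta-\lambda},\qquad v'(\lambda)=\frac{\langle w_x^2\rangle}{\langle w_x\rangle^2}. \tag{14}$$
*For every $\mu\in I$, its mass is $\nu(\mathbb R)=\langle u^2\rangle-\langle u\rangle^2\le n-\gamma(\mu)^2$.*

*(iii) If $v'=1$ at one point of a gap, or if equality holds in (13) for one pair of points in gaps, then the wave is a plane wave.*

By (2), plane waves do give equality. Part (ii) says that $v(\lambda)-\lambda$ extends to a Pick function, that is, an analytic function with nonnegative imaginary part in the upper half-plane. It also gives the two-sided bound
$$1\le v'(\lambda)\le1+\frac{n-\gamma(\lambda)^2}{\operatorname{dist}(\lambda,\Sigma)^2}.$$

*Proof of (i).* Let a dot denote $\partial_\xi$. The form $\rho\,dx-j\,dt$ is closed, and so is its $\xi$-derivative. Applying (3) to this pair gives
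$$\gamma^2\,\partial_\xi v=\langle\rho\dot j-j\dot\rho\rangle . \tag{15}$$
Put $\eta=\bar s\dot s=\eta_1+i\eta_2$. Since $\partial_\xi r^2=2\eta_1$, (9) gives
$$\rho\dot j-j\dot\rho=2\rho^2+\frac{2y^2}{(1-r^2)^2}\Big[(1+r^2)\operatorname{Im}(q\dot s)-2B\eta_1\Big]. \tag{16}$$
From (6) and its $z$-derivative,
$$\eta_x=q\dot s+(4y-3A-iB)\eta-2ir^2 .$$
We also have $r^2\operatorname{Im}(q\dot s)=A\eta_2+B\eta_1$. These two relations and the second equation in (6) yield
$$\partial_x\frac{\eta_2}{(1-r^2)^2}=\frac{(1+r^2)\operatorname{Im}(q\dot s)-2B\eta_1-2r^2+4\rho\eta_2}{(1-r^2)^2}.$$
Insert this in (16) and average. With $\tau=2yr/(1-r^2)$, the result is
$$\gamma^2\,\partial_\xi v=\Big\langle2\rho^2+\tau^2-\frac{8y^2\rho\,\eta_2}{(1-r^2)^2}\Big\rangle .$$

The function $z\mapsto s$ maps the upper half-plane into the unit disc. By the Schwarz–Pick lemma, $|\dot s|\le(1-r^2)/(2y)$. Hence $8y^2\rho|\eta_2|/(1-r^2)^2\le2\rho\tau$, and
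$$\gamma^2\,\partial_\xi v\ge\langle\rho^2\rangle+\langle(\rho-\tau)^2\rangle\ge\langle\rho\rangle^2=\gamma^2 .$$
Integrating from $\mu+iy$ to $\lambda+iy$ and letting $y\downarrow0$ proves (13).

*Proof of (ii).* We construct a conservation law in which $z$ enters the transport velocity additively. A law of this kind for KdV is used in [17].

Fix $\mu\in I$. In this part $\chi$, $A$, $B$ and $u$ are taken at $\mu$, while $\psi$, $\psi^-$ and $s$ are taken at $z$, with $y>0$. Put
$$W=\psi_1\bar\chi-\psi_2\chi,\qquad D=\psi_1\bar\chi+\psi_2\chi,$$
and define $W^-$, $D^-$ in the same way from $\psi^-$. Neither $W$ nor $W^-$ vanishes. Since $q\bar\chi=(A+iB)\chi$, we have
$$q\psi_2\bar\chi-\bar q\psi_1\chi=-AW+iBD .$$
The Lax pair (4) therefore gives
$$W_x=i(z-\mu)D,\qquad W_t=-(z+u)W_x+(z-\mu)AW,$$
and the same equations for $W^-$. The terms containing $A$ cancel in the quotient:
$$d\log\frac W{W^-}=2ih\,\big(dx-(z+u)\,dt\big),\qquad h=\frac{z-\mu}2\Big(\frac DW-\frac{D^-}{W^-}\Big). \tag{17}$$

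To average this form, write $\sigma=\bar\chi/\chi$ and $s^-=\psi_1^-/\psi_2^-$. Then
$$W=\psi_1\bar\chi\,(1-s\bar\sigma),\qquad W^-=-\psi_2^-\chi\,(1-s^-\sigma),\qquad \psi_1\psi_2^-(1-ss^-)=\text{const}.$$
The last quantity is the Wronskian of $\psi$ and $\psi^-$. All three brackets are fields with positive real part, so their logarithms are fields. Thus $\log(W/W^-)$ differs from $\log(\psi_1^2\bar\chi/\chi)$ by a field and a constant. It follows that
$$\langle h\rangle=k-k_I,\qquad \langle(z+u)h\rangle=\omega-\omega_I .$$
Now apply (3) to the closed form $h\,(dx-(z+u)dt)$ and its complex conjugate. Since $u$ is real, we obtain
$$\operatorname{Im}G(z)=y\,\frac{\langle|h|^2\rangle}{|\langle h\rangle|^2}\ge y,\qquad\text{where}\quad G=\frac{\omega-\omega_I}{k-k_I}. \tag{18}$$
So $G-z$ is a Pick function. It is analytic across $I$, and $G=v$ on $I$.

By (8), along the imaginary axis,
$$G=z+k_I-\frac{\omega_I-k_I^2-n/2}{z}+O(y^{-2}). \tag{19}$$
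The Nevanlinna representation now gives the first formula in (14), with $\nu(\mathbb R)=\omega_I-k_I^2-n/2$. By (12), this mass is the variance of $u$. It is at most
$$\langle B^2\rangle=n-\langle A^2\rangle\le n-\gamma(\mu)^2 .$$

Finally, let $z=\mu+iy$ and $y\downarrow0$. Since $W=-i(z-\mu)\int_x^\infty D\,dx'$, we have
$$(z-\mu)\frac DW\to\frac{i|\chi|^2}{\Phi}=2i\rho$$
uniformly on $\Omega$, with $\Phi$ and $\rho$ taken at $\mu$. The ratio $D^-/W^-$ stays bounded, because $\psi(\mu)$ and $\psi^-(\mu)$ span distinct lines. Hence $h\to i\rho$. Dividing (18) by $y$ gives $v'(\mu)=\langle\rho^2\rangle/\langle\rho\rangle^2$.

*Proof of (iii).* Suppose equality holds in (13) for points $\mu<\lambda$ in gaps. By (i), $v(\zeta)-\zeta$ is constant on $\Gamma\cap[\mu,\lambda]$, so $v'(\mu)=1$. It is therefore enough to treat this case.

By (14), continuity and full support, $\rho$ equals the constant $\gamma(\mu)$ on $\Omega$. Then $|\chi|^2=2\gamma\Phi$, which gives $A=\partial_x\log|\chi|=-\gamma$. The closedness of $dw=\gamma\,(dx-(2\mu+B)dt)$ gives $B_x=0$. Therefore
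$$q=(A+iB)\chi/\bar\chi=c(t)e^{2iu(t)x},\qquad |c(t)|\ge\gamma>0 .$$
Since $q_t$ is bounded, $u$ is constant. Equation (1) then shows that $q$ is a plane wave. ∎

## 5 Acceleration and deceleration by the background

We compare a soliton in the gap $I=(a,b)$ with the soliton of the same parameter on a plane wave having the same gap. The latter has the velocity (2), and its value of $\gamma$ is $\gamma_0(\lambda)=\sqrt{(\lambda-a)(b-\lambda)}$.

Let $R(z)=\sqrt{(z-a)(z-b)}$, with $R\sim z$ at infinity. For $\lambda\in I$, define a positive measure on $\mathbb R\setminus I$ by
$$dm_\lambda(\zeta)=\frac{\gamma(\zeta)\,d\zeta}{\pi\,|\zeta-\lambda|\,|R(\zeta)|}.$$

**Drag theorem.** *For every stationary wave and every $\lambda\in I$,*
$$v(\lambda)-v_0(\lambda)=\int\big(v(\zeta)-v(\lambda)\big)\,dm_\lambda(\zeta),\qquad \gamma(\lambda)=\gamma_0(\lambda)\big(1+m_\lambda(\mathbb R)\big). \tag{20}$$
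*Suppose the wave is not a plane wave. Then $v-v_0$ is strictly increasing on $I$, so it changes sign at most once. It is positive throughout $I$ if $\gamma=0$ almost everywhere to the left of $I$. It is negative throughout $I$ if $\gamma=0$ almost everywhere to the right of $I$.*

Thus $v(\lambda)$ is a weighted mean of $v_0(\lambda)$ and the velocities $v(\zeta)$ present in the background. The first formula has the form of the kinetic equation of [9]. Here it is an exact identity, with no assumption on the structure of the wave.

*Proof.* The function $k-z$ is a bounded Pick function, and it is $O(1/y)$ on the imaginary axis. Hence the boundary value of $\gamma$ is bounded and integrable. Together with $|v(\zeta)-2\zeta|\le M$, this makes all integrals below converge.

Consider
$$f_1=\frac{k-k_I-R}{R},\qquad f_2=\frac{\omega-\omega_I-(z+k_I)(k-k_I)}{R}.$$
By (7), both numerators are bounded. So $f_1$ and $f_2$ belong to the Hardy space $H^p$ of the upper half-plane for $1<p<2$. Each therefore satisfies
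$$f(z)=\frac1\pi\int\frac{\operatorname{Im}f(\zeta)}{\zeta-z}\,d\zeta .$$
Both are real on $I$. Almost everywhere outside $I$,
$$\operatorname{Im}f_1=\gamma/R,\qquad \operatorname{Im}f_2=\gamma\,(v(\zeta)-\zeta-k_I)/R,$$
where the second expression means zero if $\gamma=0$. Also $(\zeta-\lambda)R(\zeta)>0$ there.

Evaluating $f_1$ at $\lambda$ gives the second formula in (20). Evaluating $f_2$ gives
$$v(\lambda)-\lambda-k_I=\int\big(v(\zeta)-v(\lambda)-(\zeta-\lambda)\big)\,dm_\lambda .$$
Comparing the coefficients of $1/z$ in $f_1(iy)$, using (8), gives
$$k_I-\tfrac12(a+b)=\frac1\pi\int_{\mathbb R\setminus I}\frac{\gamma}{R}\,d\zeta=\int(\zeta-\lambda)\,dm_\lambda .$$
The sum of the last two identities is the first formula in (20).

If the wave is not a plane wave, then $v'>1$ on $I$ by the velocity theorem. In particular $v\not\equiv v_0$, so $m_\lambda\ne0$. By (13), the integrand in (20) has the sign of $\zeta-\lambda$. This proves the remaining assertions. ∎

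## 6 Collisions, cnoidal waves and control of the velocities

### 6.1 Elastic collisions

Take $\lambda_1<\dots<\lambda_N$ in gaps, with corresponding functions $\chi_i$, phases $w_i$ and centers $X_i(t)$. Let
$$\Phi_{il}=\int_x^\infty\operatorname{Re}(\chi_i\bar\chi_l)\,dx' .$$
We use the standard binary Darboux transformation [18, 19]. For a constant $c\ge0$, the function $q+\chi_1^2/(c+\Phi_{11})$ solves (1). Its Lax pair at $\lambda_i$, $i\neq1$, is solved by $\chi_i-\chi_1\Phi_{1i}/(c+\Phi_{11})$. The new Gram matrix is $\Phi_{il}-\Phi_{i1}\Phi_{1l}/(c+\Phi_{11})$.

Iteration gives the solutions
$$q_N=q+\boldsymbol\chi^T(1+\boldsymbol\Phi)^{-1}\boldsymbol\chi,\qquad q^J=q+\boldsymbol\chi_J^T\boldsymbol\Phi_J^{-1}\boldsymbol\chi_J\qquad(J\subset\{1,\dots,N\}).$$
Here $\boldsymbol\chi=(\chi_i)$, $\boldsymbol\Phi=(\Phi_{il})$, and the subscript $J$ restricts the indices. The solution $q^J$ is a field, and it is the background left behind by the solitons in $J$.

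For $i\notin J$, let $q^{J,i}$ be the one-soliton solution (11) on $q^J$, built from the transformed $\chi_i$. Its phase is
$$w_i^J=w_i-\frac12\log\frac{\det\boldsymbol\Phi_{J\cup\{i\}}}{\Phi_{ii}\det\boldsymbol\Phi_J}. \tag{21}$$

**Collision theorem.** *Let $q$ be generic, and put $J_+=\{l:l>i\}$ and $J_-=\{l:l<i\}$. There is $c>0$ such that*
$$q_N=q^{J_\pm,i}+O(e^{-c|t|})\qquad(t\to\pm\infty),$$
*uniformly over the points $x$ whose nearest center is $X_i(t)$. The shifts $w_i^{J_\pm}-w_i$ are bounded. In particular, the $i$-th soliton has the same mean velocity $v(\lambda_i)$ before and after the collisions.*

*Proof.* Put $f_i=\chi_i/\sqrt{\Phi_{ii}}$, $C_{il}=\Phi_{il}/\sqrt{\Phi_{ii}\Phi_{ll}}$ and $d_i=e^{2w_i}$. Solutions with distinct spectral parameters are linearly independent on a half-line, so the Gram matrix $C$ is positive definite. Its least eigenvalue is continuous on $\Omega$ and hence bounded below. This bounds the shifts in (21).

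We have
$$q_N-q=H(d):=f^T(C+\operatorname{diag}d)^{-1}f .$$
The vector $g=(C+\operatorname{diag}d)^{-1}f$ is bounded uniformly in $d\in[0,\infty)^N$, and so is $d_lg_l=f_l-(Cg)_l$. Therefore
$$|\partial H/\partial d_l|=|g_l|^2\le\text{const}\cdot(1+d_l)^{-2}.$$
Setting $d_l=0$ for $l\in J$, and $d_l=\infty$ for $l\notin J\cup\{i\}$, turns $H$ into $q^{J,i}-q$. The error is
$$O\Big(\sum_{l\in J}d_l+\sum_{l\notin J\cup\{i\}}d_l^{-1}\Big).$$
By the motion theorem and (13), the centers separate linearly in time. They are in the order of their indices as $t\to+\infty$, and in the reverse order as $t\to-\infty$. Since $\partial_xw_l$ is bounded below, the error is exponentially small for $J=J_\pm$. ∎

### 6.2 Cnoidal waves

We recall the classical description of cnoidal waves [20]. For $e_1<e_2<e_3<e_4$, let $P(z)=\prod(z-e_i)$. There is a cnoidal wave with gaps $(e_1,e_2)$ and $(e_3,e_4)$, travelling with velocity $c=\frac12\sum e_i$. Its exponent $\gamma$ vanishes on $\Sigma$, and $\omega-ck-\sqrt P$ is constant. The derivative $k'$ is a monic quadratic divided by $\sqrt P$, with zero integral over each gap.

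It follows that
$$v(\lambda)=c\mp\frac{\sqrt{|P(\lambda)|}}{\gamma(\lambda)}, \tag{22}$$
with the upper sign in the left gap. Combining this with the drag theorem, we obtain
$$v_0<v<c\quad\text{on }(e_1,e_2),\qquad c<v<v_0\quad\text{on }(e_3,e_4).$$
So, in its own rest frame, a cnoidal wave slows every soliton relative to the plane wave with the same gap. It never stops or reverses one.

Plane and cnoidal waves already realize everything that (13) allows for two solitons.

**Control theorem.** *Let $\lambda_1<\lambda_2$ and $v_1,v_2\in\mathbb R$. A stationary wave with $\lambda_1,\lambda_2\notin\Sigma$ and $v(\lambda_i)=v_i$ exists if and only if*
$$v_2-v_1\ge\lambda_2-\lambda_1 .$$
*In the case of equality it is a plane wave. Otherwise it can be chosen to be a cnoidal wave.*

*Proof.* Necessity follows from (13), and the statement about equality from part (iii) of the velocity theorem.

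The scaling and Galilean symmetries act by $(\lambda,v)\mapsto(\kappa\lambda+\beta,\kappa v+2\beta)$, with $\kappa>0$. So we may assume $\lambda_1=-1$ and $\lambda_2=1$. If $v_2-v_1=2$, take a plane wave with a large gap centered at $(v_1+v_2)/2$.

Let $v_2-v_1>2$. For large $L$, consider the cnoidal waves with
$$(e_1,e_2,e_3,e_4)=(d-L,\,-\delta,\,\delta,\,d+L),\qquad |d|\le L/2,\quad 0<\delta\le\tfrac12 .$$
Put $\gamma_*(z)=|\operatorname{Im}\sqrt{(z-d)^2-L^2}|$. By (22),
$$v(\pm1)=d\pm p_\pm,\qquad p_\pm=\sqrt{1-\delta^2}\;\frac{\gamma_*(\pm1)}{\gamma(\pm1)} .$$
These quantities are continuous in $(d,\delta)$, and $L/2\le\gamma_*(\pm1)\le L$. We need three estimates.

(a) By (20), $\gamma(\pm1)\ge\gamma_0(\pm1)\ge\sqrt{(L/2-1)/2}$. Hence $p_\pm=O(\sqrt L)$, uniformly in $d$ and $\delta$.

(b) Extend $\gamma$ by $\gamma(\bar z)=\gamma(z)$. Then $\gamma_*-\gamma$ is bounded and harmonic off $\Sigma$. It vanishes on the two outer rays of $\Sigma$ and lies in $[0,L]$ on $[-\delta,\delta]$. By the maximum principle, it lies between $0$ and $L$ times the harmonic measure of $[-\delta,\delta]$. This harmonic measure only increases if the rays are shortened to $|\zeta|\ge3L/2$. It then tends to zero at $\pm1$ as $\delta\to0$, because a point is polar. So, for fixed $L$, $p_\pm\to1$ uniformly in $d$.

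(c) Let $\delta=\frac12$. On the circle $|z|=L/4$ we have $\gamma\le\gamma_*=O(L)$. Inside this circle $\gamma$ is harmonic off $[-\frac12,\frac12]$ and vanishes on that segment. Comparison with the Green function $\log|2z+\sqrt{4z^2-1}|$ gives $\gamma(\pm1)=O(L/\log L)$. Hence $p_\pm\to\infty$ as $L\to\infty$, uniformly in $d$.

Choose $L$ large and then $\delta_0$ small. On the rectangle $|d|\le L/2$, $\delta_0\le\delta\le\frac12$, consider the two functions
$$2d+p_+-p_--(v_1+v_2),\qquad p_++p_--(v_2-v_1).$$
By (a), the first has opposite signs on the sides $d=\pm L/2$. By (b) and (c), the second is negative on $\delta=\delta_0$ and positive on $\delta=\frac12$. The Poincaré–Miranda theorem gives a common zero. At that point $v(-1)=v_1$ and $v(1)=v_2$. ∎

### 6.3 Recovering the spectrum from the velocities

We use one more standard fact: $\operatorname{Re}k$ is nondecreasing on $\mathbb R$, and its points of increase are exactly $\Sigma$ [16]. The hypothesis on $\gamma$ in the next theorem holds for all periodic and all finite-gap waves.

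**Inverse theorem.** *Consider two stationary waves for which $\gamma=0$ almost everywhere on the respective spectra. Suppose the first is not a plane wave. If their soliton velocities agree on some interval lying in a gap of each, then they have the same exponent $k$ and the same spectrum.*

*Proof.* For each wave, let $I$ be the gap containing the given interval, and form $G$ as in (18). By analytic continuation, $G$ is the same for both waves.

For either wave, $\operatorname{Im}G=0$ almost everywhere on $\Sigma\cup I$. On any other gap $I'$,
$$\operatorname{Im}G=\frac{\gamma\,(k_*v-\omega_*)}{|k-k_I|^2},\qquad k_*=k_{I'}-k_I\ne0,\quad \omega_*=\omega_{I'}-\omega_I .$$
Since $v$ is strictly increasing, this vanishes at no more than one point of $I'$.

The first wave has such a gap $I'$, because otherwise (20) would give $v=v_0$. Therefore $I'$ meets a gap of the second wave other than its $I$. Continue $G$ through a common interval into the lower half-plane, and put $G^*(z)=\overline{G(\bar z)}$. This function is again the same for both waves. By the reflection principle,
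$$G^*=\frac{\omega-\omega_I-2\omega_*}{k-k_I-2k_*}.$$
It has the expansion (19), with $k_I$ and $\omega_I$ replaced by $k_I+2k_*$ and $\omega_I+2\omega_*$. The expansions of $G$ and $G^*$ thus determine $k_I$, $k_*$ and $\omega_*$. Finally, $G\not\equiv G^*$ because $k_*\ne0$, and
$$k=k_I+\frac{2(\omega_*-k_*G^*)}{G-G^*}.$$
So $k$, and with it $\Sigma$, is the same for both waves. ∎

## 7 Summary and discussions

The acceleration and elastic interaction seen in the cnoidal examples of [1] are instances of laws that hold on every stationary wave. A background drags a dark soliton according to (20). It cannot make the relative velocity of two solitons smaller than it is on a plane wave, and any other stationary wave makes it strictly larger. In particular, no stationary wave can bind two dark solitons with different spectral parameters. For the routing switch proposed in [1], the control theorem identifies exactly the pairs of velocities that a background can produce.

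The proof uses two conservation laws, (9) and (17), together with the factorization (3). By (14), the excess of $v'$ over its plane wave value is exactly the relative variance of the local inverse width $w_x$ of the soliton.

We have treated only the defocusing equation. The bounds on $s$ come from the self-adjointness of the Lax operator, and we make no claim about the focusing case. We also give no estimate of $X(t)-v(\lambda)t$ beyond $o(t)$. For three or more solitons the inequalities (13) remain necessary, but we have not determined which lists of velocities can be attained.

## References

[1] S. Y. Lou, X.-P. Cheng, C.-L. Chen and X.-Y. Tang, Interactions between solitons and other nonlinear Schrödinger waves, arXiv:1208.5314.

[2] H. J. Shin, The dark soliton on a cnoidal wave background, J. Phys. A 38 (2005).

[3] D. A. Takahashi, Integrable model for density-modulated quantum condensates: solitons passing through a soliton lattice, arXiv:1304.7567.

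[4] L. Ling and X. Sun, Multi-elliptic-dark soliton solutions of the defocusing nonlinear Schrödinger equation, Appl. Math. Lett. (2024).

[5] C. Shi and B.-F. Feng, Soliton solutions on elliptic backgrounds via reductions of the KP–Toda hierarchy, arXiv:2612.02722.

[6] M. Bertola, R. Jenkins and A. Tovbis, Partial degeneration of finite gap solutions to the Korteweg–de Vries equation: soliton gas and scattering on elliptic backgrounds, arXiv:2210.01350.

[7] H. Krüger and G. Teschl, Stability of the periodic Toda lattice in the soliton region, arXiv:0807.0244.

[8] A. Mikikits-Leitner and G. Teschl, Long-time asymptotics of perturbed finite-gap Korteweg–de Vries solutions, arXiv:1008.3698.

[9] G. A. El and A. M. Kamchatnov, Kinetic equation for a dense soliton gas, Phys. Rev. Lett. 95 (2005) 204101.

[10] A. Aggarwal, Effective velocities in the Toda lattice, arXiv:2503.11407.

[11] B. Doyon, T. Yoshimura and J.-S. Caux, Soliton gases and generalized hydrodynamics, arXiv:1704.05482.

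[12] B. Grébert and T. Kappeler, *The Defocusing NLS Equation and Its Normal Form*, EMS, 2014.

[13] F. Murat, Compacité par compensation, Ann. Scuola Norm. Sup. Pisa 5 (1978).

[14] A. B. Zamolodchikov, Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory, arXiv:hep-th/0401146.

[15] R. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, J. Differential Equations 61 (1986).

[16] C. De Concini and R. Johnson, The algebraic-geometric AKNS potentials, Ergodic Theory Dynam. Systems 7 (1987).

[17] R. Killip and M. Visan, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019).

[18] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons*, Springer, 1991.

[19] A. L. Sakhnovich, Dressing procedure for solutions of non-linear equations and the method of operator identities, Inverse Problems 10 (1994).

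[20] A. M. Kamchatnov, *Nonlinear Periodic Waves and Their Modulations*, World Scientific, 2000.
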